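\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\KR}{{\rm KR}}
\newcommand{\Bayes}{{\rm Bayes}}
\newcommand{\op}{{\rm op}}
\newcommand{\cut}{{\rm cut}}
\newcommand{\He}{{\rm He}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{Optimality of kernel methods for learning wide two-layer networks:\\ statistical and computational thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that we observe $n=d^{\kappa}$ noisy evaluations of a two-layer network with $N=d^{\nu}$ random neurons, on the $d$-dimensional hypercube. Kernel ridge regression (KRR) learns the polynomial part of degree $\lfloor\kappa\rfloor$ of the network, and no kernel method does better. We determine when other methods can do better, for all non-critical exponents with $\nu>1$.

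There are three phases. If $n\ll Nd$, KRR is Bayes optimal. If $Nd\ll n\ll n_c:=Nd^{\lceil2\nu\rceil/2}$, the Bayes error vanishes, but no estimator of degree at most $d^{c}$ in the labels improves on KRR, however it depends on the covariates. This covers all polynomial estimators when the activation is a polynomial, and all multilinear ones when it is a general smooth function. If $n\gg n_c$, an explicit multilinear estimator of constant degree runs in polynomial time and achieves arbitrarily small error. Since $n_c$ lies between $N^2$ and $N^2\sqrt d$, the gap between the two thresholds grows with the width.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

In supervised learning one receives i.i.d.\ pairs $(x_i,y_i)$, $i\le n$, with $y_i=f(x_i)+z_i$, and tries to predict the value of $f$ at a fresh point. This paper is about the case in which $f$ is a two-layer network,
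\begin{equation}\label{eq:net}
f(x)=\frac1{\sqrt N}\sum_{j=1}^N a_j\,\sigma\big(\langle w_j,x\rangle/\sqrt d\big),
\end{equation}
with unknown random weights. Two families of methods are natural.

\medskip\noindent\emph{Kernel methods.} These ignore the individual neurons and fit a function that is linear in the labels. Their behavior in high dimension was determined in \cite{GMMM,MMM}. If $d^{\ell}\ll n\ll d^{\ell+1}$, then KRR recovers the projection of $f$ on polynomials of degree $\ell$ and misses the rest. Mei, Misiakiewicz and Montanari \cite{MMM} proved that random features regression has the same error once the number of features is polynomially larger than $n$, and that no kernel machine has a smaller one.

\medskip\noindent\emph{Feature learning.} The function \eqref{eq:net} has only about $Nd$ parameters. A method that exploits the individual neurons could hope to recover all degrees at once, from a number of samples that does not depend on the degree.

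\medskip
The optimality statement in \cite{MMM} compares kernel methods only with one another. To know whether their limitations can be overcome, we have to compare them with everything else:
\begin{itemize}
\item[{\sf Q1.}] How many samples are needed before \emph{any} estimator has a smaller test error than KRR?
\item[{\sf Q2.}] How many are needed before an \emph{efficient} estimator does?
\item[{\sf Q3.}] Beyond these thresholds, how much of the network can be learned?
\end{itemize}
We answer these questions on the hypercube, one of the two main examples of \cite{MMM}, at all polynomial widths $N\gg d$. Unconditional lower bounds against all polynomial-time algorithms are out of reach. As is customary \cite{Hop,KWB,SW}, the negative part of {\sf Q2} is therefore formulated for polynomials of low degree.

\subsection{Summary of main results}

Let $N=d^{\nu}$ and $n=d^{\kappa}$, with $\nu>1$, and let $k=\lceil2\nu\rceil$. Write $R_{\KR}$ for the test error of KRR, averaged over the network. Up to vanishing terms, the best achievable errors are as follows.
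\begin{center}
\begin{tabular}{c|c|c}
sample size & all estimators & low-degree estimators\\\hline
$n\ll Nd$ & $R_{\KR}$ & $R_{\KR}$\\
$Nd\ll n\ll Nd^{k/2}$ & $0$ & $R_{\KR}$\\
$n\gg Nd^{k/2}$ & $0$ & $0$
\end{tabular}
\end{center}
Theorem \ref{thm:main} gives the formal statement. We highlight three consequences.

\begin{description}
\item[KRR is Bayes optimal below the parameter count.] For $n\ll Nd$, the staircase learning curve of KRR cannot be improved by any method, whatever its running time.
\item[KRR remains optimal among low-degree methods until $n\approx N^2$.] In the middle phase the data determine $f$. Nevertheless, degree $d^c$ in the labels achieves nothing more than degree one.
\item[Both transitions are abrupt.] At each threshold the error drops from the kernel value to zero. Above the second one, this is achieved in polynomial time.
\end{description}

The value of the second threshold has a simple explanation. The degree-$p$ part of $f$ is a tensor of order $p$ and rank $N$. Its components can be told apart efficiently when $N\ll d^{p/2}$, and they stand out from the sampling noise when $n\gg Nd^{p/2}$. The smallest usable order is $p=k$. The main difficulty is to prove that the tensors of lower order do not help. They are observed with almost no noise, and each neuron is hidden in them only by the other neurons.

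\subsection{Related literature}

The test error of kernel and random features regression under polynomial scalings was characterized in \cite{GMMM,MMM}, and sharpened in \cite{XHMLP,HLM,MS}. The lower bounds in these works concern kernel methods.

The Bayes error for random networks has been studied mostly when $N\asymp d$. For $n\asymp d$, Cui, Krzakala and Zdeborov\'a \cite{CKZ} predicted that kernel regression is optimal. Rigorous reductions to a generalized linear model were obtained in \cite{CTB,CTBB}. For $n\asymp d^2$, quadratic activations are treated in \cite{MTMKZ}. For general activations, \cite{BCNPS} predicts a transition to a phase in which individual neurons are learned, and which algorithms appear unable to reach. Our results are coarser at these particular scalings, since they concern exponents. In exchange, they are rigorous and apply at every polynomial width.

Mondelli and Montanari \cite{MM} related proper learning of wide networks to the conjectured hardness of tensor decomposition. Oko, Song, Suzuki and Wu \cite{OSSW} proved statistical query lower bounds for sums of many ridge functions, in terms of the lowest degree present in the activation. In our setting the low degrees are present, and are learned. Daniely, Srebro and Vardi \cite{DSV} learn random networks by polynomial approximation, with a sample size exponent that grows with the accuracy. Ours does not.

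The two conditions $N\ll d^{p/2}$ and $n\gg Nd^{p/2}$ are familiar from overcomplete tensor decomposition \cite{GM,MSS} and from tensor PCA \cite{MR,HSS}. The closest work is that of Wein \cite{Wein}, who established the low-degree threshold $N\approx d^{p/2}$ for estimating the largest component of a random tensor on the hypercube. We borrow from it the use of other components as a source of noise, and the use of a well-connected tensor network with distinct indices as an estimator. Our lower bound is a dual certificate in the sense of Sohn and Wein \cite{SoW}. Its Gaussian part follows Schramm and Wein \cite{SW}. What is new is a certificate, built from exponential tilts of the neuron distribution, that handles noiseless low-order tensors and noisy samples together.

\subsection{Notations}

For $S\subseteq[d]$ and $x\in\{\pm1\}^d$, let $x^S=\prod_{\alpha\in S}x_\alpha$. The symmetric difference of sets is denoted by $\oplus$. Norms $\|\cdot\|_q$ and inner products of functions refer to the uniform measure. We write $(N)_b=N(N-1)\cdots(N-b+1)$ and $\eps=N^{-1/2}$. The Hermite polynomials are normalized by $\E\,\He_m(G)^2=m!$, where $G\sim{\sf N}(0,1)$. Constants $C,c>0$ may change from line to line. They depend on the activation, the noise level and parameters declared fixed, but not on $d,n,N$. The dimension $d$ is always large enough.

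\section{Generalization error of optimal and low-degree estimators}

\subsection{Random networks and their Fourier decomposition}

The neurons $\theta_j=(a_j,w_j)$, $j\le N$, are independent and uniform on $\Theta=\{\pm1\}\times\{\pm1\}^d$. The target $f$ is given by \eqref{eq:net}. The data are $\cD=(X,y)$, where the $x_i$ are uniform on $\{\pm1\}^d$ and $y_i=f(x_i)+z_i$, with $z_i\sim{\sf N}(0,s^2)$. The neurons, covariates and noise variables are all independent. The learner knows $\sigma$, $N$ and $s$.

We have the expansion $\sigma(\langle w,x\rangle/\sqrt d)=\sum_S\xi_Sw^Sx^S$, where $\xi_S=\xi_{|S|}$ depends only on the size of $S$. Setting $\chi_S(\theta)=a\,w^S$, we obtain
\[
f(x)=\sum_{S\subseteq[d]}\xi_S\,T_S\,x^S,\qquad T_S=\eps\sum_{j=1}^N\chi_S(\theta_j).
\]
The variables $T_S$ are centered and orthonormal. Define
\[
\rho_p=\binom dp\xi_p^2,\qquad \tau_\ell=\sum_{p>\ell}\rho_p .
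\]
Thus $\tau_\ell$ is the expected squared distance from $f$ to the polynomials of degree $\ell$.

The risk of an estimator $\hat f$ is $R(\hat f)=\E\|\hat f-f\|_2^2$, where the expectation is over the network and the data. We consider four quantities:
\begin{itemize}
\item $R_{\Bayes}$ is the infimum of the risk over all estimators.
\item $R_{\KR}$ is the risk of KRR with ridge parameter $s^2$ and the kernel $H(x,x')=\sum_S\xi_S^2x^Sx'^S$. This is the kernel associated with $\sigma$ in \cite{MMM}.
\item $R_{D}$ is the infimum over estimators for which $\hat f(x)$ is a polynomial of degree at most $D$ in $y$. The coefficients are \emph{arbitrary} functions of $(X,x)$.
\item $R^{\rm ml}_{D}$ is the same infimum, restricted to polynomials that are multilinear in $y$.
\end{itemize}
For $D\ge1$ we have $R_{\Bayes}\le R_D\le R_D^{\rm ml}\le R_{\KR}$.

\subsection{Assumptions}

The following assumption is in force throughout.

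\begin{assumption}\label{ass}
The noise level $s>0$ and the function $\sigma\in C^\infty(\R)$ are fixed. For every $m\ge0$ there is a constant $C_m$ such that $|\sigma^{(m)}(u)|\le C_m(1+|u|)^{C_m}$ for all $u$.
\end{assumption}

This includes polynomials, sigmoids, softplus and their translates. Let $\mu_p=\E\,\sigma^{(p)}(G)$. By Lemma \ref{lem:fourier} in Appendix \ref{app:tech}, we have $\rho_p\to\mu_p^2/p!$ and $\tau_\ell\to\sum_{p>\ell}\mu_p^2/p!$. The last limit is positive unless $\sigma$ is a polynomial of degree at most $\ell$.

\subsection{A general theorem}

\begin{theorem}[Phase diagram]\label{thm:main}
Let $N=\lfloor d^\nu\rfloor$ and $n=\lfloor d^\kappa\rfloor$, where $\nu>1$ and $\kappa>0$ are fixed, and neither $2\nu$ nor $\kappa$ is an integer. Set $\ell=\lfloor\kappa\rfloor$ and $k=\lceil2\nu\rceil$. Then $R_{\KR}=\tau_\ell+o(1)$, and the following hold.
\begin{itemize}
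\item[(a)] (Kernel phase) If $\kappa<\nu+1$, then $R_{\Bayes}=R_{\KR}-o(1)$.
\item[(b)] (Hard phase) If $\nu+1<\kappa<\nu+k/2$, then $R_{\Bayes}=o(1)$. However, there is $c>0$ such that $R^{\rm ml}_{D}=R_{\KR}-o(1)$ for $1\le D\le d^c$. If $\sigma$ is a polynomial, then also $R_{D}=R_{\KR}-o(1)$.
\item[(c)] (Easy phase) Assume $\kappa>\nu+k/2$ and $\mu_1\mu_2\cdots\mu_k\ne0$. For every fixed $\eta>0$ there is a multilinear estimator of constant degree, computable in polynomial time, with risk at most $\eta+o(1)$. If $\sigma$ is a polynomial, we can take $\eta=0$.
\end{itemize}
\end{theorem}

\begin{remark}
The class defining $R_D$ contains every kernel regression estimator and all polynomials of low degree in $(X,y,x)$. It also contains polynomial spectral filters of matrices $\sum_i g(y_i)M(x_i)$, for any map $M$ and polynomial $g$, as long as the total degree in $y$ is at most $D$. Low-degree lower bounds are evidence of computational hardness, and not a proof of it. For non-polynomial activations we prove the bound only in the multilinear class. That class contains both KRR and the estimator of part (c), so the threshold is sharp within it.
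\end{remark}

\subsection{Examples}

Take $N=d^{1.2}$. The network is identifiable from slightly more than $d^{2.2}$ samples. Up to $n\approx d^{2.7}$, low-degree methods learn only its quadratic part. Beyond that point the whole network can be learned efficiently, whereas KRR needs $d^p$ samples for its part of degree $p$.

For $N=d^{1.7}$ the thresholds are $d^{2.7}$ and $d^{3.7}$. When $d^3\ll n\ll d^{3.7}$, KRR learns the cubic part of $f$. This does not help low-degree methods to predict the quartic part.

For $N=d^{2.3}$ the thresholds are $d^{3.3}$ and $d^{4.8}$.

\section{Bounds at finite size}

Theorem \ref{thm:main} follows from three results, which do not require $n$ and $N$ to be exact powers of $d$.

\subsection{The risks of KRR and of the Bayes estimator}

\begin{theorem}\label{thm:bayes}
Fix $\ell\ge0$. For all $n\ge1$ and $N\ge2$,
\begin{align}
\tau_\ell-\frac{Cn}{d^{\ell+1}}\ \le\ &R_{\KR}\ \le\ \tau_\ell+\frac{Cd^\ell}{n},\label{eq:krr}\\
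\tau_\ell-\frac{Cn}{d^{\ell+1}}-\frac{Cn\log N}{Nd}\ \le\ &R_{\Bayes}\ \le\ C\sqrt{\frac{Nd}n}.\label{eq:bayes}
\end{align}
\end{theorem}

Equation \eqref{eq:krr} is an averaged form of the result of \cite{MMM}, and the upper bound in \eqref{eq:bayes} is a standard entropy estimate. The new part is the lower bound in \eqref{eq:bayes}. Its proof, in Appendix \ref{app:bayes}, is a discrete relative of the van Trees inequality.

\subsection{Lower bound for low-degree estimators}

\begin{theorem}\label{thm:low}
Fix $\ell\ge0$ and $\delta\in(0,1/2]$. Assume that
\begin{equation}\label{eq:hard}
N\ge\max\big(d,\ d^{\ell/2+\delta}\big),\qquad n\le d^{-\delta}\min\big(d^{\ell+1},\ Nd^{(\ell+1)/2}\big).
\end{equation}
There are constants $c,C$ such that $R_D^{\rm ml}\ge\tau_\ell-Cd^{-\delta}$ for all $D\le d^c$. If $\sigma$ is a polynomial, the same bound holds for $R_D$.
\end{theorem}

The proof is in Appendix \ref{app:low}. Weighting the model by $e^{\langle t,y\rangle}$ keeps the neurons independent, and changes their law within an exponential family. We express the high-degree moments of this law in terms of its low-degree moments and of $t$. The low-degree moments are then matched by $U$-statistics of the neurons, and the powers of $t$ by Hermite polynomials of the noise. This produces a random variable of small norm that low-degree polynomials cannot distinguish from $T_S$.

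\subsection{An efficient estimator}

\begin{theorem}\label{thm:alg}
Fix $k\ge3$, $\delta\in(0,1]$ and an integer $P\ge k$. Assume $\mu_1\cdots\mu_k\ne0$, and
\begin{equation}\label{eq:easy}
N\le d^{k/2-\delta},\qquad n\ge d^{\delta}\max\big(Nd^{k/2},\ d^{k-1}\big).
\end{equation}
There is a multilinear estimator $\hat f$ of constant degree, computable in time polynomial in $n$ and $d$, such that $R(\hat f)\le\tau_P+Cd^{-\delta/2}$.
\end{theorem}

The estimator is constructed in Appendix \ref{app:alg}. It computes empirical Fourier coefficients of degree at most $k$ only, and contracts them along a fixed graph to predict those of degree up to $P$.

\subsection{Proof of Theorem \ref{thm:main}}

The formula for $R_{\KR}$, part (a), and the first claim of part (b) follow from Theorem \ref{thm:bayes}.

Suppose that $\kappa<\nu+k/2$. Since $(k-1)/2<\nu<k/2$, we have $\kappa<k$. Hence $\ell\le k-1$ and $\ell/2<\nu$. We also have $\kappa<\nu+(\ell+1)/2$. For $\ell=k-1$ this is the hypothesis, and for $\ell\le k-2$ it follows from $\kappa<\ell+1$ and $(\ell+1)/2<\nu$. So \eqref{eq:hard} holds for some $\delta>0$, and Theorem \ref{thm:low} completes part (b).

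If $\kappa>\nu+k/2$, then $k\ge3$ and $\kappa>k-1/2$, so \eqref{eq:easy} holds for some $\delta>0$. Part (c) follows from Theorem \ref{thm:alg} with $P$ large enough. \qed

\appendix

\section{Kernel and Bayes risks: Proof of Theorem \ref{thm:bayes}}\label{app:bayes}

Write $\hat f=\sum_S\hat f_Sx^S$. By Parseval's identity,
\begin{equation}\label{eq:parseval}
R(\hat f)=\sum_S\E(\hat f_S-\xi_ST_S)^2 .
\end{equation}

\step{Step 1. The risk of KRR.}
Since $f$ is centered with covariance $H$, KRR minimizes the risk among estimators that are linear in $y$. One such estimator sets $\hat f_S=n^{-1}\sum_iy_ix_i^S$ for $|S|\le\ell$, and $\hat f_S=0$ otherwise. Given the network, each estimated coefficient is unbiased. Its mean squared error is therefore at most $\E y_1^2/n\le C/n$. This gives the upper bound in \eqref{eq:krr}.

Conversely, let $\hat f_S=\langle u,y\rangle$, with $u$ a function of $X$. Then $\E[\hat f_ST_S|X]^2\le n\xi_S^2\|u\|^2$ and $\E[\hat f_S^2|X]\ge s^2\|u\|^2$. Hence
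\[
\E(\hat f_S-\xi_ST_S)^2\ge\xi_S^2\,(1-n\xi_S^2/s^2).
\]
Sum over $|S|>\ell$, and use $\xi_S^2\le Cd^{-\ell-1}$ from Lemma \ref{lem:fourier}.

\step{Step 2. An identity for the posterior mean.}
Let $\theta=(\theta_j)_{j\le N}$, and let $\pi_\theta$ be the density of $\cD$ given $\theta$. Let $\theta^{j\alpha}$ be obtained by flipping the sign of $w_{j\alpha}$, and set
\[
\eta_{j\alpha}(\theta,\cD)=\frac{\pi_\theta(\cD)-\pi_{\theta^{j\alpha}}(\cD)}{\pi_\theta(\cD)+\pi_{\theta^{j\alpha}}(\cD)} .
\]
For $\alpha\in S$, both $\chi_S(\theta_j)$ and $\eta_{j\alpha}$ change sign under this flip. Pairing $\theta$ with $\theta^{j\alpha}$ in the posterior sum gives $\E[\chi_S(\theta_j)|\cD]=\E[\chi_S(\theta_j)\eta_{j\alpha}|\cD]$. Averaging over $\alpha\in S$,
\begin{equation}\label{eq:post}
\E[T_S|\cD]=\E\Big[\frac{\eps}{|S|}\sum_{\alpha\in S}\sum_{j}\chi_S(\theta_j)\,\eta_{j\alpha}\ \Big|\ \cD\Big].
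\end{equation}
For any two densities,
\[
\int\frac{(\pi-\pi')^2}{\pi+\pi'}\le2\int(\sqrt\pi-\sqrt{\pi'})^2\le2\,{\rm KL}(\pi\|\pi').
\]
The flip changes $f$ by a function of squared norm $4\eps^2\sum_{S\ni\alpha}\xi_S^2=4(Nd)^{-1}\sum_pp\rho_p\le C/(Nd)$. Therefore
\begin{equation}\label{eq:eta}
\E[\eta_{j\alpha}^2\,|\,\theta]\le\frac{Cn}{Nd}\qquad\text{for every }\theta .
\end{equation}

\step{Step 3. Lower bound on the Bayes risk.}
Let $A_\alpha$ be the matrix with entries $\xi_S\chi_S(\theta_j)/\sqrt{|S|}$. Its rows are indexed by $j\le N$, and its columns by the sets $S\ni\alpha$ with $|S|>\ell$. The rows are independent, with squared norm $\tau_\ell/d$. Their second moment matrix is diagonal, with entries at most $Cd^{-\ell-1}$. Lemma \ref{lem:rows} gives
\[
\E\|A_\alpha\|_{\op}^2\le C\big(Nd^{-\ell-1}+d^{-1}\log N\big).
\]
Apply Jensen's inequality to \eqref{eq:post}, then Cauchy--Schwarz over $\alpha\in S$, and then \eqref{eq:eta}:
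\[
\sum_{|S|>\ell}\xi_S^2\,\E\big[\E[T_S|\cD]^2\big]\le\frac1N\sum_{\alpha=1}^d\E\Big[\|A_\alpha\|_{\op}^2\sum_j\eta_{j\alpha}^2\Big]\le\frac{Cn}{d^{\ell+1}}+\frac{Cn\log N}{Nd}.
\]
By \eqref{eq:parseval}, $R_{\Bayes}$ is at least $\tau_\ell$ minus the left-hand side.

\step{Step 4. Upper bound on the Bayes risk.}
The entropy of $\theta$ is at most $N(d+1)$. Let $\cD_i$ denote the first $i$ samples. By the chain rule, there is $i<n$ such that
\[
\mathcal I:=I(\theta;y_{i+1}\,|\,\cD_i,x_{i+1})\le N(d+1)/n.
\]
Let $U=f(x_{i+1})$, and let $U'$ be a conditionally independent copy given $(\cD_i,x_{i+1})$. Put $\Delta=U-U'$.

The squared Hellinger distance is bounded by the KL divergence. Using the triangle inequality through the predictive law of $y_{i+1}$, the expected squared Hellinger distance between ${\sf N}(U,s^2)$ and ${\sf N}(U',s^2)$ is thus at most $4\mathcal I$. This squared distance equals $2(1-e^{-\Delta^2/8s^2})$, so $\E\min(\Delta^2,1)\le C\mathcal I$.

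Now $\Delta^2=\min(|\Delta|,1)\max(|\Delta|,\Delta^2)$, and $\E\Delta^4\le C$ by Lemma \ref{lem:fourier}. Cauchy--Schwarz gives $\E\Delta^2\le C\sqrt{\mathcal I}$. The Bayes risk with $i$ samples equals $\E\Delta^2/2$, and it does not increase with the sample size. \qed

\section{Low-degree estimators: Proof of Theorem \ref{thm:low}}\label{app:low}

We call a set $S$ \emph{low} if $|S|\le\ell$, and \emph{high} otherwise. Let $\Pi$ be the orthogonal projection in $L^2(\Theta)$ onto the span of the constant function and of the $\chi_S$ with $S$ low.

\subsection{Expansion of a density with prescribed low moments}

\begin{lemma}\label{lem:tree}
For $u:\Theta\to\R$, the equations
\begin{equation}\label{eq:system}
(I-\Pi)\Phi=(I-\Pi)u,\qquad \Pi(e^\Phi-1)=\Pi u
\end{equation}
have a unique solution $\Phi(u)$ that is a formal power series in $u$ with $\Phi(0)=0$. Write
\[
e^{\Phi(u)}-1=\sum_{r\ge1}\frac1{r!}\,G_r(u,\dots,u),
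\]
with $G_r$ symmetric and multilinear. Then the following hold.
\begin{itemize}
\item[(a)] $G_r(\chi_{S_1},\dots,\chi_{S_r})=g(S_1,\dots,S_r)\prod_i\chi_{S_i}$, where the scalar $g$ satisfies $|g|\le C_0^r\,r!$ for a universal constant $C_0$.
\item[(b)] If $S_1=S_2$ is high and is disjoint from $S_3,\dots,S_r$, then $g(S_1,\dots,S_r)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The system is equivalent to $\Phi=u-\Pi(e^\Phi-1-\Phi)$, which determines $\Phi$ order by order. Write $\Phi=\sum_r\Phi_r(u,\dots,u)/r!$. Then $\Phi_1(u)=u$ and, for $r\ge2$,
\[
\Phi_r(u_1,\dots,u_r)=-\Pi\sum_{\mathcal P}\prod_{B\in\mathcal P}\Phi_{|B|}\big((u_i)_{i\in B}\big).
\]
Here $\mathcal P$ runs over the partitions of $[r]$ with at least two blocks. The map $G_r$ is the same sum over all partitions, without the factor $-\Pi$.

A product of characters of $\Theta$ is a character, and $\Pi$ either keeps it or annihilates it. By induction, $\Phi_r(\chi_{S_1},\dots,\chi_{S_r})$ is a multiple of $\prod_i\chi_{S_i}$. The multiplier is at most $\lambda_r$ in absolute value, where $\lambda_1=1$ and $\lambda_r=\sum_{\mathcal P}\prod_B\lambda_{|B|}$. The exponential generating function $\lambda(x)$ of this sequence solves $\lambda=x+e^\lambda-1-\lambda$. It is analytic near zero by the implicit function theorem, so $\lambda_r\le C^rr!$. Since $|g|\le2\lambda_r$, this proves (a).

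For (b), put $S=S_1$, and let $u'$ be a function that does not depend on the coordinates in $S$. Then $\Phi(u')$ does not depend on them either. For a scalar $\zeta$, consider
\[
\Phi=\Phi(u')+\zeta\chi_S-\log\cosh\zeta,\qquad\text{so that}\qquad e^\Phi=e^{\Phi(u')}(1+\chi_S\tanh\zeta).
\]
Every character in $\chi_Se^{\Phi(u')}$ involves all the coordinates in $S$, and is therefore annihilated by $\Pi$. Hence $\Phi$ solves \eqref{eq:system} for $u=u'+\zeta\chi_S$. The coefficient of $\zeta^2$ in $e^\Phi$ is zero. Taking for $u'$ a linear combination of $\chi_{S_3},\dots,\chi_{S_r}$ proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:low}}

We treat the two claims together. In the \emph{multilinear case}, multi-indices $\beta$ range over $\{0,1\}^n$. In the \emph{polynomial case}, $\sigma$ has degree $K$ and $\beta$ ranges over $\mathbb Z_{\ge0}^n$. We take $c$ small enough that $D+1\le d^{1/4}$. In Steps 1 and 2 we condition on $X$ and fix a high set $S_0$.

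\step{Step 1. Tilting the model.}
For $t\in\R^n$, let $\E_t$ denote expectation under the law with density proportional to $e^{\langle t,y\rangle}$. Under $\E_t$, the noise is $z\sim{\sf N}(s^2t,s^2I)$. The neurons are independent of it and are i.i.d., with density $e^{\Phi}$ on $\Theta$, where
\[
\Phi(\theta)=\eps a\sum_it_i\,\sigma\big(\langle w,x_i\rangle/\sqrt d\big)+\text{const}.
\]
Define $m_S(t)=\E_t\chi_S(\theta_1)$ and $\varphi_i=\sum_{S\text{ high}}\xi_Sx_i^S\chi_S$. Then $\Phi$ solves \eqref{eq:system} with
\[
u=\sum_{S\text{ low}}m_S(t)\,\chi_S+\eps\sum_it_i\varphi_i .
\]
Both $u$ and $\Phi$ are analytic in $t$ and vanish at $t=0$. Since $m_{S_0}=\langle\chi_{S_0},e^\Phi-1\rangle$, Lemma \ref{lem:tree} gives the following identity of power series in $t$:
\begin{equation}\label{eq:expansion}
m_{S_0}(t)=\sum_{b\ge0}\ \sum_{\beta\in\mathbb Z_{\ge0}^n}\frac{\eps^{|\beta|}t^\beta}{b!\,\beta!}\sum_{S_1,\dots,S_b\text{ low}}\Gamma_\beta(S_0,\dots,S_b)\prod_{l=1}^bm_{S_l}(t).
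\end{equation}
The term with $b+|\beta|=0$ is absent, and
\[
\Gamma_\beta(S_0,\dots,S_b)=\big\langle\chi_{S_0},\,G_{b+|\beta|}(\chi_{S_1},\dots,\chi_{S_b},\varphi^\beta)\big\rangle ,
\]
where $\varphi^\beta$ is the list in which each $\varphi_i$ appears $\beta_i$ times.

\step{Step 2. The certificate.}
Let
\[
W(S_1,\dots,S_b)=\sum_{j_1,\dots,j_b\text{ distinct}}\ \prod_{l=1}^b\chi_{S_l}(\theta_{j_l}).
\]
Then $\E_tW=(N)_b\prod_lm_{S_l}(t)$. Also $\E_t\He_\beta(z/s)=s^{|\beta|}t^\beta$, where $\He_\beta(z/s)=\prod_i\He_{\beta_i}(z_i/s)$. Define
\[
V_{S_0}=\sqrt N\sum_{1\le b+|\beta|\le D}\frac{(\eps/s)^{|\beta|}}{b!\,\beta!\,(N)_b}\,\He_\beta(z/s)\sum_{S_1,\dots,S_b\text{ low}}\Gamma_\beta(S_0,\dots,S_b)\,W(S_1,\dots,S_b).
\]
We have $\E_tT_{S_0}=\sqrt N\,m_{S_0}(t)$. By \eqref{eq:expansion}, each monomial of $\E_t[T_{S_0}-V_{S_0}]$ has degree larger than $D$ or, in the multilinear case, is divisible by some $t_i^2$. This property survives multiplication by $\E e^{\langle t,y\rangle}$. Comparing Taylor coefficients, we get
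\[
\E[p(y)T_{S_0}]=\E[p(y)V_{S_0}]
\]
for every admissible polynomial $p$. In particular,
\[
\E(p-\xi_{S_0}T_{S_0})^2=\E p^2-2\xi_{S_0}\E[pV_{S_0}]+\xi_{S_0}^2\ge\xi_{S_0}^2\,(1-\E V_{S_0}^2).
\]
Average over $X$ and use \eqref{eq:parseval}. Every admissible estimator has risk at least $\tau_\ell-\mathcal E$, where
\[
\mathcal E=\sum_{S_0\text{ high}}\xi_{S_0}^2\,\E V_{S_0}^2 .
\]

The terms of $V_{S_0}$ with different $(b,\beta)$ are orthogonal. As $\Gamma_\beta$ is symmetric in $S_1,\dots,S_b$, the innermost sum has conditional second moment $(N)_b\,b!\sum\Gamma_\beta^2$. Writing $r=b+|\beta|$ and using $(N)_b\ge(N/2)^b$, we obtain
\begin{equation}\label{eq:E}
\mathcal E\le\sum_{1\le b+|\beta|\le D}C^rN^{1-r}\,\mathcal S(b,\beta),\qquad
\mathcal S(b,\beta)=\sum_{S_0\text{ high}}\xi_{S_0}^2\sum_{S_1,\dots,S_b\text{ low}}\E_X\Gamma_\beta^2 .
\end{equation}

\step{Step 3. Averaging over the covariates.}
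Let $\mathcal J$ be the support of $\beta$. Expand each copy of $\varphi_i$ in characters. Sample $i$ then carries $\beta_i$ high sets, which we call its labels. We also count $S_1,\dots,S_b$ as labels. Grouping terms by the symmetric difference $B_i$ of the labels of sample $i$ gives
\[
\Gamma_\beta=\sum_{B=(B_i)_{i\in\mathcal J}}\gamma(B)\prod_{i\in\mathcal J}x_i^{B_i},\qquad \E_X\Gamma_\beta^2=\sum_B\gamma(B)^2 ,
\]
where $\gamma$ does not depend on $X$.

Let $q_m(B)$ be the coefficient of $x^B$ in $\tilde\sigma^m$, where $\tilde\sigma(x)=\sum_{S\text{ high}}|\xi_S|x^S$. We make one exception, and set $q_2(\emptyset)=C_1\sqrt{r/d}$ for a large constant $C_1$. We claim that
\begin{equation}\label{eq:gamma}
|\gamma(B)|\le C_0^r\,r!\ \mathbf 1\Big\{S_0\oplus\dots\oplus S_b\oplus\bigoplus_{i\in\mathcal J}B_i=\emptyset\Big\}\prod_{i\in\mathcal J}q_{\beta_i}(B_i).
\end{equation}
Without the exception, this is immediate from Lemma \ref{lem:tree}(a). That settles the multilinear case.

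In the polynomial case, let $\mathcal J_0=\{i:\beta_i=2,\ B_i=\emptyset\}$. The two labels of $i\in\mathcal J_0$ are equal to one set $S_i'$, which has weight $\xi_{S_i'}^2$. Fix all the other labels. By Lemma \ref{lem:tree}(b), a nonzero term requires each $S_i'$ to meet a fixed label or another set $S'_{i'}$.

Normalize the weights to a probability, at the cost of a factor $\tau_\ell^{|\mathcal J_0|}$. Given their sizes, which are at most $K$, the sets $S_i'$ are independent and uniform. Reveal their elements one at a time. Call an element a collision if it lies in a fixed label or in an earlier set. Each element is a collision with conditional probability at most $2Kr/d$.

A coordinate that belongs to $m$ of the sets $S_i'$ produces $m$ collisions if it lies in a fixed label, and $m-1$ otherwise. A nonzero term thus requires at least $|\mathcal J_0|/2$ collisions among at most $K|\mathcal J_0|$ elements. This has probability at most $2^{K|\mathcal J_0|}(2Kr/d)^{|\mathcal J_0|/2}$, which proves \eqref{eq:gamma}.

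\step{Step 4. Reduction to kernel norms.}
For $w\in\{\pm1\}^d$, define
\[
\psi(w)=\sum_{S\text{ high}}\xi_S^2w^S,\qquad h_0(w)=\sum_{S\text{ low}}w^S,\qquad h_m(w)=\sum_Bq_m(B)^2w^B\quad(m\ge1).
\]
The indicator in \eqref{eq:gamma} is the expectation of a product of characters of a uniform $w$. By H\"older's inequality with exponent $q=r+1$,
\begin{equation}\label{eq:holder}
\mathcal S(b,\beta)\le(C_0^rr!)^2\,\E_w\Big[\psi\,h_0^b\prod_{i\in\mathcal J}h_{\beta_i}\Big]\le(C_0^rr!)^2\,\|\psi\|_q\|h_0\|_q^b\prod_{i\in\mathcal J}\|h_{\beta_i}\|_q .
\end{equation}
Note that $h_1=\psi$. Lemmas \ref{lem:hyper} and \ref{lem:fourier} give
\[
\|h_0\|_q\le Cq^Cd^{\ell/2},\qquad\|\psi\|_q\le Cq^Cd^{-(\ell+1)/2}.
\]

The functions $h_m$ with $m\ge2$ occur only in the polynomial case. There, Lemma \ref{lem:hyper} gives $\|\tilde\sigma^m\|_2^2\le(Cm)^{Km}$, so $\|h_m\|_\infty\le(Cm)^{Km}$ for $m\ge3$.

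The function $h_2$ is symmetric in the coordinates and has degree at most $2K$. Its nonconstant coefficients are nonnegative with bounded sum, so its part of degree $p\ge1$ has $L^2$ norm at most $C\binom dp^{-1/2}$. Its constant term is $C_1^2r/d$. Hence $\|h_2\|_q\le Cq^Cd^{-1/2}$.

\step{Step 5. Summation.}
Set
\[
\omega_0=\frac{d^{\ell/2}}N,\qquad\omega_1=\frac{n}{Nd^{(\ell+1)/2}},\qquad\omega_2=\frac n{N^2\sqrt d},\qquad\omega_m=\frac n{N^m}\ \ (m\ge3),\qquad\Lambda=\frac N{d^{(\ell+1)/2}} .
\]
For a given $r$, there are at most $2^r$ choices of $b$ and of the list $m_1,\dots,m_e$ of nonzero entries of $\beta$. Each list has at most $n^e$ placements. By \eqref{eq:E} and \eqref{eq:holder}, each choice contributes at most
\[
(Cr)^{Cr}\,\Lambda\,\omega_0^b\,\omega_{m_1}\cdots\omega_{m_e}.
\]

By \eqref{eq:hard}, the four numbers $\omega_0$, $\omega_1$, $\Lambda\omega_0=d^{-1/2}$ and $\Lambda\omega_1=n/d^{\ell+1}$ are at most $d^{-\delta}$. Moreover $\omega_2=\omega_0\omega_1$. For $m\ge3$ we have $\omega_m\le\omega_2\,d^{-(m-2)/2}$, because $N\ge d$. Hence $\max(1,\Lambda)\,\omega_m\le d^{-\delta\max(m,1)}$ for all $m\ge0$. We conclude that
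\[
\mathcal E\le\sum_{r=1}^D\big(Cr^Cd^{-\delta}\big)^r\le C'd^{-\delta},
\]
provided $c$ is so small that $CD^C\le d^{\delta/2}$. \qed

\section{The efficient estimator: Proof of Theorem \ref{thm:alg}}\label{app:alg}

Graphs may have multiple edges, but no loops. Given a partition of the vertices, an edge is \emph{cut} if its endpoints lie in different blocks. A graph has \emph{strength at least} $\varsigma$ if every partition into $b$ blocks cuts at least $\varsigma(b-1)$ edges. A vertex of degree $k'\le k$ is said to have $k-k'$ \emph{free slots}.

\begin{lemma}\label{lem:graph}
For $k\ge3$, $\eta\in(0,1)$ and $P\ge1$, there are arbitrarily large connected graphs with an odd number of vertices, maximum degree at most $k$, at least $P$ free slots, and strength at least $k/2-\eta$.
\end{lemma}

The proof is deferred to Section \ref{sec:graph}. We fix such a graph $(\mathcal V,\mathcal A)$, with edge set $\mathcal A$, for $\eta=\delta/4$. We require $(|\mathcal V|-1)\delta\ge k+\delta$.

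\subsection{Proof of Theorem \ref{thm:alg}}

\step{Step 1. Definition of the estimator.}
Split the data into disjoint batches of size $n'=\lfloor n/|\mathcal V|\rfloor$, one for each vertex. For $1\le|S|\le k$, set
\[
\hat T^{v}_S=\frac1{n'\xi_S}\sum_{i\in\text{batch }v}y_ix_i^S .
\]
Here $\xi_S^2\ge cd^{-k}$, by Lemma \ref{lem:fourier} and the assumption on $\mu_1,\dots,\mu_k$.

Fix $S_0$ with $k\le|S_0|\le P$, and place its elements in distinct free slots. Let $\lambda:\mathcal A\to[d]\setminus S_0$ be an injective labeling of the edges. Let $S_v(\lambda)$ consist of the labels of the edges at $v$, together with the elements of $S_0$ placed at $v$. Then $1\le|S_v(\lambda)|\le k$. With $Z=(d-|S_0|)_{|\mathcal A|}$ the number of labelings, define
\[
\hat Y_{S_0}=\frac{N^{(|\mathcal V|-1)/2}}{Z}\sum_\lambda\prod_{v\in\mathcal V}\hat T^v_{S_v(\lambda)} .
\]
The estimator is
\[
\hat f_S=\frac1n\sum_iy_ix_i^S\ \ \text{ if }|S|<k,\qquad \hat f_S=\xi_S\hat Y_S\ \ \text{ if }k\le|S|\le P,\qquad\hat f_S=0\ \ \text{ if }|S|>P.
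\]
It is multilinear of degree $|\mathcal V|$ in $y$, and is computable in polynomial time. The sets with $|S|<k$ contribute at most $Cd^{k-1}/n\le Cd^{-\delta}$ to \eqref{eq:parseval}. It remains to prove that
\begin{equation}\label{eq:goal}
\E(\hat Y_{S_0}-T_{S_0})^2\le Cd^{-\delta/2}.
\end{equation}

\step{Step 2. Replacing the sampling error by extra neurons.}
Let $\mathcal G$ be the event that $\E[y_1^4|\theta]^{1/2}\le d^{\delta/4}$. All moments of $y_1$ are bounded, so $\mathcal G^c$ has probability smaller than any power of $d$. For every $\theta$, the conditional error $\E[(\hat Y_{S_0}-T_{S_0})^2|\theta]$ is at most $d^C$. We may therefore ignore $\mathcal G^c$.

Given $\theta$, the vectors $\hat T^v-T$ are independent and centered. If $p$ is a polynomial of degree at most $k$ on the hypercube, then Lemma \ref{lem:hyper} gives
\[
\E[y_1^2p(x_1)^2|\theta]\le3^k\,\E[y_1^4|\theta]^{1/2}\|p\|_2^2 .
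\]
On $\mathcal G$, each of these vectors thus has covariance at most $(M/N)I$, where $M=\lceil CNd^{k+\delta/4}/n\rceil$. By \eqref{eq:easy}, $M\le Cd^{k/2-3\delta/4}$.

The variable $\hat Y_{S_0}$ is linear in each $\hat T^v$ separately. Hence its conditional mean squared error depends only on these covariances, and is nondecreasing in each of them. We obtain an upper bound by replacing $\hat T^v_S$ with
\[
T_S+\eps\sum_{j\in J_v}\chi_S(\theta_j).
\]
Here the $J_v$ are disjoint sets of $M$ new independent neurons, so the added term has covariance exactly $(M/N)I$. After this replacement we drop the indicator of $\mathcal G$. The total number of neurons is now
\[
N_1=N+|\mathcal V|M\le Cd^{k/2-3\delta/4}.
\]

\step{Step 3. The second moment.}
Call a map $j$ from $\mathcal V$ to the neurons admissible if $j(v)\in[N]\cup J_v$ for all $v$. After the replacement,
\[
\hat Y_{S_0}=\frac\eps Z\sum_\lambda\sum_{j\text{ admissible}}\Xi(j,\lambda),\qquad\Xi(j,\lambda)=\prod_v\chi_{S_v(\lambda)}(\theta_{j(v)}).
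\]
A constant admissible map takes its value $j_0$ in $[N]$. Each edge label occurs twice and $|\mathcal V|$ is odd, so $\Xi=\chi_{S_0}(\theta_{j_0})$ for such a map. The constant maps therefore sum exactly to $T_{S_0}$.

Let $j$ be nonconstant, and let $\cut(j)$ be the number of edges cut by its level sets. The product $\Xi(j,\lambda)$ is a character of the neurons. The coordinates outside $S_0$ that occur in it are exactly the labels of the cut edges. Since the graph is connected, the neurons in which these coordinates occur are exactly those in the image of $j$.

Now $\E[\Xi(j,\lambda)\Xi(j',\lambda')]$ equals one if the two characters coincide, and zero otherwise. In the first case, $j'$ has the same image as $j$, and its cut edges carry the same set of labels. Given $(j,\lambda)$, this leaves at most $Cd^{|\mathcal A|-\cut(j)}$ choices of $(j',\lambda')$. Since $Z\ge cd^{|\mathcal A|}$,
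\[
\E(\hat Y_{S_0}-T_{S_0})^2\le\frac CN\sum_{j\text{ admissible, nonconstant}}d^{-\cut(j)} .
\]

Group the maps according to their partition into $b\ge2$ level sets. For such a partition, $\cut(j)\ge(k/2-\delta/4)(b-1)$.

If $b<|\mathcal V|$, some block has at least two vertices and must be sent to $[N]$. There are then at most $NN_1^{b-1}$ maps, and they contribute at most $Cd^{-\delta(b-1)/2}$.

If $b=|\mathcal V|$, there are at most $N_1^b$ maps. They contribute at most $CN_1d^{-\delta(|\mathcal V|-1)/2}\le Cd^{-\delta/2}$, by the choice of $|\mathcal V|$.

The number of partitions is a constant, so \eqref{eq:goal} follows. \qed

\subsection{Proof of Lemma \ref{lem:graph}}\label{sec:graph}

Let $q=\lfloor k/2\rfloor+1$ and $\varsigma=k/2-\eta$. Let $L$ be a large integer whose parity is opposite to that of $k$.

\step{Step 1. A regular graph.}
We define a $k$-regular graph $\mathsf G_0$ on $\mathbb Z/L\mathbb Z$.
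\begin{itemize}
\item If $k$ is even, take $k/2-1$ copies of each edge $\{i,i+1\}$, and one copy of each edge $\{i,i+2\}$.
\item If $k$ is odd, take $(k-1)/2$ copies of each edge $\{i,i+1\}$, and the matching $\{i,i+L/2\}$.
\end{itemize}
We claim that every set $B$ with $2\le|B|\le L-2$ has at least $2q$ boundary edges. By passing to the complement, we may assume $|B|\le L/2$.

Suppose that $k$ is even. An arc has $(k-2)+4$ boundary edges. Any other set has at least $2(k-2)+2\ge k+2$, because the edges $\{i,i+2\}$ form a Hamiltonian cycle. Suppose that $k$ is odd. An arc has $k-1+|B|\ge k+1$ boundary edges, and any other set has at least $2(k-1)\ge k+1$. This proves the claim.

In particular, every nonempty proper subset has at least $k$ boundary edges. So $\mathsf G_0$ has strength at least $k/2$.

\step{Step 2. Creating free slots.}
Delete $q$ vertex-disjoint edges from $\mathsf G_0$. The resulting graph $\mathsf G_1$ has $2q\ge k+1$ free slots. Consider a partition of it into $b\ge2$ blocks. There are three cases.
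\begin{itemize}
\item Some block has size between $2$ and $L-2$. Then at least $\{k(b-1)+2q\}/2-q=k(b-1)/2$ edges are cut.
\item The blocks have sizes $1$ and $L-1$. Then at least $k-1$ edges are cut.
\item All blocks are singletons. Then $kL/2-q\ge k(L-1)/2-1$ edges are cut.
\end{itemize}
Hence $\mathsf G_1$ has strength at least $\varsigma$ as soon as $\eta(L-1)\ge1$.

\step{Step 3. Composition.}
Suppose that the vertices of a graph are split into groups. Suppose also that each group induces a graph of strength at least $\varsigma$, and that the graph obtained by contracting the groups has strength at least $\varsigma$. Then so does the whole graph.

To see this, take a partition into $b$ blocks, of which $b_Q$ meet the group $Q$. Merge blocks that meet a common group. This leaves $b'\ge b-\sum_Q(b_Q-1)$ blocks, each a union of groups. At least $\varsigma\sum_Q(b_Q-1)$ edges are cut inside groups, and at least $\varsigma(b'-1)$ between groups. The total is at least $\varsigma(b-1)$.

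Now replace each vertex of $\mathsf G_0$ by a copy of $\mathsf G_1$, attaching the $k$ incident edges to free slots. The new graph has strength at least $\varsigma$, has $L^2$ vertices, and retains at least $L$ free slots. If $L$ is even, add one more vertex and join it to $(k+1)/2$ free slots. This preserves the strength bound by the same argument. Taking $L\ge P+k$ completes the proof. \qed

\section{Technical background}\label{app:tech}

We use the following two classical results.

\begin{lemma}[Hypercontractivity; {\cite[Chapter 9]{OD}}]\label{lem:hyper}
If $g$ is a polynomial of degree at most $p$ on $\{\pm1\}^d$ and $q\ge2$, then $\|g\|_q\le(q-1)^{p/2}\|g\|_2$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 5.48]{Ver}}]\label{lem:rows}
Let $A$ have $N\ge2$ independent rows, with common second moment matrix $\Sigma$ and squared norms at most $m$. Then $\E\|A\|_{\op}^2\le2N\|\Sigma\|_{\op}+Cm\log N$, for a universal constant $C$.
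\end{lemma}

The last lemma collects the consequences of Assumption \ref{ass}.

\begin{lemma}\label{lem:fourier}
Fix integers $m,\ell\ge0$. Then the following hold.
\begin{itemize}
\item[(a)] $d^{m/2}\xi_m\to\mu_m$, $\ \max_{p\ge m}\xi_p^2\le Cd^{-m}$, and $\sum_pp^m\rho_p\le C$.
\item[(b)] The function $\psi(w)=\sum_{|S|>\ell}\xi_S^2w^S$ satisfies $\|\psi\|_q\le C(q/d)^{(\ell+1)/2}$ for $2\le q\le d^{1/4}$.
\item[(c)] $\E|f(x)|^m\le C$ for every $x$, and $|f(x)|\le\sqrt N\,d^C$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F(x)=\sigma(\sum_\alpha x_\alpha/\sqrt d)$. For $|A|=m$, its discrete derivative in the coordinates of $A$ is
\[
\partial_AF(x)=\sum_{S\supseteq A}\xi_Sx^{S\setminus A}=d^{-m/2}\,\E_U\,\sigma^{(m)}\Big(\frac{\sum_{\alpha\notin A}x_\alpha+\sum_{\alpha\in A}U_\alpha}{\sqrt d}\Big),
\]
where the $U_\alpha$ are independent and uniform on $[-1,1]$. The argument of $\sigma^{(m)}$ has bounded moments and converges in law to $G$. This gives the limit of $d^{m/2}\xi_m=d^{m/2}\E\,\partial_AF$. It also gives $\|\partial_AF\|_2^2\le Cd^{-m}$, which bounds $\xi_p^2$ for $p\ge m$. Summing over $A$ yields $\sum_p\binom pm\rho_p\le C$. This proves (a).

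For (b), let $\psi_p$ be the part of degree $p$ of $\psi$. If $\ell<p\le d^{1/4}$, then Lemma \ref{lem:hyper} gives
\[
\|\psi_p\|_q\le q^{p/2}\rho_p\binom dp^{-1/2}\le\rho_p\,(qp/d)^{p/2}\le\rho_p\,(qp/d)^{(\ell+1)/2}.
\]
These bounds sum to at most $C(q/d)^{(\ell+1)/2}$, by (a). For larger $p$ we use $\|\psi_p\|_\infty\le\rho_p$. Again by (a), $\sum_{p>d^{1/4}}\rho_p\le Cd^{-\ell-1}$.

The first claim in (c) follows from Khintchine's inequality in the signs $a_j$, together with the bounded moments of $F$. The second follows from the growth bound on $\sigma$.
\end{proof}

\end{document}
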